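\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{teor}{Theorem}
\renewcommand{\theteor}{\Alph{teor}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sfe}{\mathbb{S}^{n-1}}
\newcommand{\sfed}{\mathbb{S}^{1}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\MAdd}{\mathbf{MAdd}}
\newcommand{\MEnd}{\mathbf{MEnd}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\st}{st}

\title[Short proofs for Minkowski additive operators]
{Short proofs for Minkowski additive operators\\ with a volume constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

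\begin{document}

\begin{abstract}
We give short proofs of the theorems of Abardia-Ev\'equoz, Colesanti, and Saor\'in G\'omez on continuous, translation invariant, Minkowski additive operators which change volume by a bounded factor. The $\SO(n)$-equivariant operators are classified by means of one explicit zonoid, and the monotonic ones by two inclusions and the pigeonhole principle. The representation formulae follow from additivity and the Steiner formula. No result on valuations and no earlier classification theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

We write $\K^n$ for the family of non-empty compact convex sets in $\R^n$, with the Hausdorff metric. A map $\Phi:\K^n\longrightarrow\K^n$ is \emph{Minkowski additive} when
$$
\Phi(K+L)=\Phi K+\Phi L,\quad\forall\,K,L\in\K^n.
$$
Two classes of such maps appear in this note:
\begin{itemize}
\item[$\MAdd$:] those which are continuous and translation invariant;
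\item[$\MEnd$:] the \emph{Minkowski endomorphisms}, that is, the members of $\MAdd$ which commute with $\SO(n)$.
\end{itemize}
The study of the second class was begun by Schneider \cite{schneider74} and continued, among others, by Kiderlen \cite{kiderlen} and Dorrek \cite{dorrek}.

Both classes contain the \emph{difference body operator} $DK=K+(-K)$. By the inequalities of Brunn--Minkowski and Rogers--Shephard \cite{RS}, its effect on the volume $V_n$ is bounded:
\begin{equation}\label{RS}
2^nV_n(K)\le V_n(DK)\le\binom{2n}{n}V_n(K),\quad\forall\,K\in\K^n.
\end{equation}
Abardia-Ev\'equoz, Colesanti, and Saor\'in G\'omez \cite{ACS} studied the operators which share this feature.

\begin{definition}
An operator $\Phi$ on $\K^n$ satisfies the \emph{volume constraint} if, for some $c_\Phi,C_\Phi>0$,
\begin{equation}\tag{VC}
c_\Phi V_n(K)\le V_n(\Phi K)\le C_\Phi V_n(K),\quad\forall\,K\in\K^n.
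\end{equation}
\end{definition}

Our purpose is to give simpler proofs of their three main results. The first one concerns endomorphisms; $\st(K)$ is the Steiner point of $K$.

\begin{theorem}[\cite{ACS}]\label{thm:end}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] The Minkowski endomorphisms satisfying (VC) are exactly the operators
\begin{equation}\label{ab}
K\mapsto a(K-\st(K))+b(-K+\st(K)),\qquad a,b\ge0,\quad a+b>0.
\end{equation}
\item[(ii)] Those among them whose images are all symmetric about the origin are exactly the operators $\lambda D$ with $\lambda>0$.
\end{enumerate}
\end{theorem}

In the second one no rotation equivariance is assumed. We call $\Phi$ \emph{monotonic} if $K\subseteq L$ implies $\Phi K\subseteq\Phi L$.

\begin{theorem}[\cite{ACS}]\label{thm:mon}
Let $n\ge2$. The monotonic operators in $\MAdd$ satisfying (VC) are exactly the operators $K\mapsto g(DK)$ with $g\in\GL(n)$.
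\end{theorem}

The third one deals with the class $\MAdd^{s,+}$ of those $\Phi\in\MAdd$ for which $\Phi(-K)=\Phi K=-\Phi K$ for all $K$. The notation is explained in Section~\ref{sec:prel}, and the version for higher dimensions is Theorem~\ref{thm:zon}.

\begin{theorem}[\cite{ACS}]\label{thm:plane}
Let $n=2$ and $\Phi\in\MAdd^{s,+}$. Then (VC) holds precisely when there are a continuous function $\rho:\Gr(2,1)\longrightarrow(0,\infty)$ and a bi-Lipschitz bijection $\pi$ of $\Gr(2,1)$ with
\begin{equation}\label{plane}
h(\Phi K,u)=\int_{\sfed}\rho(E_{\bar v})\,V_1\big(S_u|\pi(E_{\bar v})\big)\,dS_1(K,v),
\quad\forall\,K\in\K^2,\ u\in\sfed.
\end{equation}
\end{theorem}

Theorems~\ref{thm:end} and~\ref{thm:mon} were extended to Minkowski valuations in \cite{ACS2}. The starting point in \cite{ACS}, and also here, is that (VC) forces $\Phi$ to preserve dimensions. From there, Theorem~\ref{thm:end} is reduced in \cite{ACS} to the following result, which carries the main difficulty.

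\begin{teor}[\cite{schneider74}]\label{thm:A}
Let $n\ge3$. A Minkowski endomorphism which has a non-degenerate segment among its values is of the form \eqref{ab}.
\end{teor}

We do not use Theorem~\ref{thm:A}. The methods of \cite{schneider74} include spherical harmonics and \emph{universal} convex bodies, such as suitable triangles with an angle that is an irrational multiple of $\pi$ (see also \cite{SS}). We keep Schneider's idea of describing an endomorphism by its multipliers, but we need no universal body. Instead we look at the zonoid with support function $1+\langle e,\cdot\rangle^2$. Its radii of curvature vanish only at the poles $\pm e$, and $\Phi$ maps it to a multiple of itself. Perturbing it gives one inequality, which determines all multipliers at once. The closest arguments known to us are those of Ortega-Moreno and Schuster \cite[Section 5]{OMS}, who bound multipliers by perturbing the ball with Legendre polynomials, and of Dorrek \cite[Section 3]{dorrek}, who exploits the non-negativity of the radii of curvature of $\Phi K$ at a pole.

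The proof of Theorem~\ref{thm:mon} in \cite{ACS} passes through the symmetric case. It uses maps induced on Grassmannians, a measurable selection of endpoints of segments, Klain's injectivity theorem \cite{klain}, and the description of monotonic additive functionals due to Firey \cite{firey} and to Milman and Schneider \cite{MS}. We replace all of this by two inclusions and linear algebra. An identity between absolute values of coordinates, which we use as well, already occurs in \cite[Section 5]{ACS}. Our way of removing the signs amounts to a real version of Wigner's theorem on symmetries. For Theorem~\ref{thm:plane} we follow \cite{ACS} in comparing areas of parallelograms, but again we need no Klain functions.

\medskip
Section~\ref{sec:prel} lists the textbook facts on which we rely. The only consequence of (VC) that we need is derived in Section~\ref{sec:vc}. Sections~\ref{sec:rep}, \ref{sec:mon}, and~\ref{sec:end} contain the proofs of Theorems~\ref{thm:plane}, \ref{thm:mon}, and~\ref{thm:end}, respectively, and are independent of each other.

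\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
The unit ball of $\R^n$ is $B^n$, its volume is $\kappa_n$, and its boundary is $\sfe$. We put $S_v=[-v,v]$ and $E_v=\R v$. In the plane, $\bar v$ is $v$ turned by a right angle. The orthogonal projection of $K$ onto a subspace $E$ is $K|E$.

The relation $X\asymp Y$ means $cY\le X\le CY$, with constants $c,C>0$ depending only on $n$ and on the operator at hand. The space $\Gr(n,1)$ of lines through the origin is a compact connected manifold. It carries the metric $d(E,F)=2\sin(\angle(E,F)/2)$, where $\angle(E,F)\in[0,\pi/2]$, so that $d(E,F)\asymp\sin\angle(E,F)$.

\subsection{Convex bodies}
We refer to \cite{book} for this subsection. The support function of $K$ is $h(K,u)=\max_{y\in K}\langle y,u\rangle$. The Steiner formula reads
\begin{equation}\label{steiner}
V_n(K+sB^n)=\sum_{j=0}^{k}\kappa_{n-j}V_j(K)\,s^{n-j},\qquad k=\dim K,\quad s>0.
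\end{equation}
Its coefficients are positive, and $V_k(K)$ is the $k$-dimensional volume of $K$.

A convex body $Z$ is a \emph{generalized zonoid} with generating measure $\mu$ if, after a translation,
$$
h(Z,u)=\int_{\sfe}|\langle u,v\rangle|\,d\mu(v),
$$
where $\mu$ is a finite even signed measure. It is a \emph{zonoid} if $\mu\ge0$. If $K\in\K^2$ has surface area measure $S_1(K,\cdot)$, Cauchy's projection formula shows that $DK$ is a zonoid:
\begin{equation}\label{cauchy}
h(DK,u)=\frac12\int_{\sfed}|\langle u,\bar v\rangle|\,dS_1(K,v).
\end{equation}

A function $f\in C^2(\sfe)$ is a support function if and only if
\begin{equation}\label{convex}
\ddot f+f\ge0\quad\text{along every great circle},
\end{equation}
the dots denoting derivatives with respect to arc length \cite[Section 2.5]{book}. Thus $f+C$ is a support function for large $C$, and $f$ is a difference of support functions.

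Bodies whose support function is a polynomial on $\sfe$ are dense in $\K^n$. Indeed, those with smooth support function are dense \cite[Theorem 3.4.1]{book}. Adding a small ball makes \eqref{convex} strict, and it then survives approximation by polynomials in $C^2$.

\subsection{Spherical harmonics}\label{sec:harm}
Let $n\ge3$; see \cite[Chapter 3]{groemer} for the following facts. The polynomials on $\sfe$ form the direct sum of the rotation invariant, finite dimensional spaces $\Hk_k$ of spherical harmonics of degree $k\ge0$. The space $\Hk_1$ consists of the linear functions, and the component of $h(K,\cdot)$ in $\Hk_1$ is $\langle\st(K),\cdot\rangle$.

The elements of $\Hk_k$ invariant under the rotations fixing $e\in\sfe$ are the multiples of $P_k(\langle e,\cdot\rangle)$. The Legendre polynomial $P_k$ has degree $k$ and satisfies
\begin{equation}\label{legendre}
P_k(-t)=(-1)^kP_k(t),\qquad P_k(1)=1,\qquad P_k'(1)=\frac{k(k+n-2)}{n-1}.
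\end{equation}

\subsection{Additive operators}
Let $\Phi\in\MAdd$. Additivity gives $\Phi(\lambda K)=\lambda\Phi K$ for rational $\lambda\ge0$, and continuity gives it for all $\lambda\ge0$. By translation invariance, $\Phi\{y\}=\{0\}$ for every point $y$.

If $Z$ is a generalized zonoid with generating measure $\mu$, then
\begin{equation}\label{zonoid}
h(\Phi Z,u)=\int_{\sfe}h(\Phi S_v,u)\,d\mu(v).
\end{equation}
For finitely supported $\mu\ge0$ this is additivity. It extends to all $\mu\ge0$ by weak approximation and the continuity of $\Phi$. In general, $Z+Z_-$ is a translate of $Z_+$, where $Z_\pm$ are the zonoids generated by the positive and negative parts of $\mu$, and additivity applies again.

\section{The (VC) condition and dimensions}\label{sec:vc}

The first assertion below is \cite[Proposition 3.1]{ACS}. Comparing with a ball gives the second one at the same time.

\begin{lemma}\label{lem:dim}
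Let $\Phi\in\MAdd$ satisfy (VC). If $\dim K=k$, then $\dim\Phi K=k$ and $V_k(\Phi K)\asymp V_k(K)$.
\end{lemma}

\begin{proof}
The body $\Phi B^n$ has positive volume, so it lies between two balls of positive radii. By \eqref{steiner}, multiplying $s$ by a fixed positive number changes the volume of a parallel body by a bounded factor. Hence, uniformly in $K$ and $s>0$,
$$
V_n(\Phi K+sB^n)\asymp V_n(\Phi K+s\Phi B^n)=V_n(\Phi(K+sB^n))\asymp V_n(K+sB^n).
$$
Let $s\to0$ and compare the terms of lowest order in \eqref{steiner}.
\end{proof}

\section{The representation theorems}\label{sec:rep}

We begin with the formula that holds in every dimension.

\begin{theorem}[\cite{ACS}]\label{thm:zon}
Let $n\ge2$ and let $\Phi\in\MAdd^{s,+}$ satisfy (VC). There are a continuous function $r:\Gr(n,1)\longrightarrow(0,\infty)$ and a bi-Lipschitz bijection $\pi$ of $\Gr(n,1)$ such that
$$
h(\Phi Z,u)=\frac12\int_{\sfe}r(E_v)\,V_1\big(S_u|\pi(E_v)\big)\,d\mu(v),\quad\forall\,u\in\R^n,
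$$
whenever $Z$ is a generalized zonoid with generating measure $\mu$.
\end{theorem}

\begin{proof}
For $E\in\Gr(n,1)$, Lemma~\ref{lem:dim} shows that $\Phi(E\cap B^n)$ is a non-degenerate segment, and it is centered at the origin. Write it as $r(E)\,(\pi(E)\cap B^n)$. Then $r$ is continuous, $r\asymp1$, and the formula is \eqref{zonoid}.

For $E\ne F$, apply Lemma~\ref{lem:dim} to the parallelogram $(E\cap B^n)+(F\cap B^n)$ to get
$$
r(E)\,r(F)\sin\angle(\pi(E),\pi(F))\asymp\sin\angle(E,F).
$$
So $\pi$ is bi-Lipschitz. Its image is compact, and it is open by invariance of domain. As $\Gr(n,1)$ is connected, $\pi$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
If (VC) holds, then $2\Phi K=\Phi(DK)$, \eqref{cauchy}, and Theorem~\ref{thm:zon} give \eqref{plane} with $\rho=r/8$.

Conversely, assume \eqref{plane}. Let $K$ be a polygon with edges of lengths $l_i$ parallel to the lines $E_i$. By \eqref{cauchy}, $DK$ is a sum of segments of lengths $l_i$ parallel to $E_i$. By \eqref{plane}, $\Phi K$ is a sum of segments of lengths $4\rho(E_i)l_i$ parallel to $\pi(E_i)$. Therefore
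$$
V_2(\Phi K)=16\sum_{i<j}\rho(E_i)\rho(E_j)\,l_il_j\sin\angle(\pi(E_i),\pi(E_j))
\asymp\sum_{i<j}l_il_j\sin\angle(E_i,E_j)=V_2(DK).
$$
Now \eqref{RS} gives (VC) for polygons, and continuity gives it for all $K$.
\end{proof}

\section{Monotonic operators}\label{sec:mon}

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
Each operator $K\mapsto g(DK)$ is a monotonic member of $\MAdd$, and it satisfies (VC) by \eqref{RS}. Conversely, let $\Phi\in\MAdd$ be monotonic and satisfy (VC). Every $\Phi K$ contains the origin, which is the image of any point of $K$.

\medskip
\noindent{\bf Claim 1.} {\em For each $x\ne0$ there are a vector $u(x)$ and numbers $\alpha_\pm(x)$ with sum $1$ such that}
\begin{equation}\label{width}
h(\Phi K,\pm u(x))=\alpha_\pm(x)\,h(DK,x),\quad\forall\,K\in\K^n.
\end{equation}

Let $C=B^n\cap x^\perp$. By Lemma~\ref{lem:dim}, $\Phi C\subseteq u^\perp$ for some $u\ne0$. Given $K$, let $I=K|E_x$. For large $R$,
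$$
K\subseteq I+RC\qquad\text{and}\qquad I\subseteq K+RC.
$$
Applying $\Phi$ and evaluating support functions at $\pm u$, we get $h(\Phi K,\pm u)=h(\Phi I,\pm u)$. Since $I$ is a translate of $h(DK,x)\,[0,x/\|x\|^2]$, this proves \eqref{width} with $u(x)=u$ and with $\alpha_\pm(x)$ independent of $K$. Their sum is positive, because $\Phi B^n$ has interior points. Rescaling $u$ makes it $1$.

\medskip
\noindent{\bf Claim 2.} {\em There is $g\in\GL(n)$ such that $g^Tu(x)\in\{x,-x\}$ for all $x\ne0$.}

By Lemma~\ref{lem:dim}, for each $v\in\R^n$ we can choose $p(v)$ so that $\Phi S_v$ is a translate of $S_{p(v)}$. Adding the two equations \eqref{width} for $K=S_v$ gives
\begin{equation}\label{wigner}
|\langle p(v),u(x)\rangle|=|\langle v,x\rangle|,\quad\forall\,v\in\R^n,\ x\ne0.
\end{equation}
Let $U$ be the matrix with rows $u(e_1),\dots,u(e_n)$, where $e_1,\dots,e_n$ is the standard basis. By \eqref{wigner}, $Up(v)=\sigma v$ for some diagonal matrix $\sigma$ with diagonal entries $\pm1$, depending on $v$. In particular $Up(e_j)=\pm e_j$, so $U$ is invertible. Hence $\R^n$ is covered by the $2^n$ sets
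$$
\Omega_g=\{v\in\R^n\,:\,p(v)=gv\},\qquad g=U^{-1}\sigma.
$$
As $\R^n$ is not a finite union of hyperplanes, some $\Omega_g$ is not contained in any union of two hyperplanes. Fix this $g$. For any $x\ne0$, squaring \eqref{wigner} yields
$$
\langle v,g^Tu(x)-x\rangle\,\langle v,g^Tu(x)+x\rangle=0,\quad\forall\,v\in\Omega_g.
$$
So one of the vectors $g^Tu(x)\mp x$ is zero, as claimed.

\medskip
Let $\Psi K=g^{-1}(\Phi K)$. By the two claims,
$$
h(\Psi K,x)=h(\Phi K,(g^T)^{-1}x)=\beta(x)\,h(DK,x),\quad\forall\,K\in\K^n,\ x\ne0,
$$
where $\beta(x)$ does not depend on $K$. For $v\ne0$, the function $h(\Psi S_v,x)=2\beta(x)|\langle v,x\rangle|$ vanishes on $v^\perp$. Thus $\Psi S_v\subset E_v$, and $h(\Psi S_v,x)$ is a constant multiple of $\langle v,x\rangle$ on the half-space $\{\langle v,x\rangle>0\}$. So $\beta$ is constant on every such half-space. Since $\R^n\setminus\{0\}$ is connected, $\beta$ is constant, and it is positive by (VC). We conclude that $\Phi K=(\beta g)(DK)$.
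\end{proof}

\section{Minkowski endomorphisms}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
The operators \eqref{ab} belong to $\MEnd$. With $m=\max\{a,b\}$, the image of $K$ contains a translate of $mK$ or of $-mK$, and it lies in a translate of $mDK$. So (VC) follows from \eqref{RS}.

Conversely, let $\Phi\in\MEnd$ satisfy (VC), and fix $e\in\sfe$. The rule
$$
T\big(h(K,\cdot)-h(L,\cdot)\big)=h(\Phi K,\cdot)-h(\Phi L,\cdot)
$$
defines a linear map on differences of support functions, which commutes with rotations. On $\Hk_k$, the functional $Y\mapsto(TY)(e)$ is invariant under the rotations fixing $e$. By Subsection~\ref{sec:harm}, such functionals form a one-dimensional space, so this one is a multiple of $Y\mapsto Y(e)$. Rotating, we obtain
$$
TY=\lambda_kY,\quad\forall\,Y\in\Hk_k,
$$
for some $\lambda_k\in\R$. Points are mapped to $\{0\}$, so $\lambda_1=0$.

We regard a polynomial $F(t)$ as a function on $\sfe$ through $t=\langle e,x\rangle$. As $TP_k=\lambda_kP_k$, the function $TF$ is again a polynomial in $t$. Put
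$$
AF=F-tF'.
$$
Along a great circle $\ddot t=-t$, so the expression in \eqref{convex} is
\begin{equation}\label{zonal}
AF(t)+F''(t)\,\dot t^{\,2}.
\end{equation}
(This is the usual criterion for bodies of revolution; cf.\ \cite[Lemma 5.3]{OMS} and \cite[Section 5.2]{BOM}.) Our test function is
$$
G(t)=1+t^2,\qquad\text{with}\qquad AG=1-t^2,\quad G''=2.
$$

\medskip
\noindent{\bf Claim 1.} {\em $TG=cG$ for some $c>0$.}

By Lemma~\ref{lem:dim}, $\Phi S_e$ is a non-degenerate segment. It is invariant under all rotations which preserve $E_e$. As $n\ge3$, these rotations have no common fixed point except $0$ and no common invariant line except $E_e$. So $\Phi S_e=cS_e$ with $c>0$, and then $\Phi S_v=cS_v$ for all $v\in\sfe$. By \eqref{zonoid}, $\Phi Z=cZ$ for every zonoid $Z$ centered at the origin.

It remains to see that $G$ is the support function of such a zonoid. Let $\xi$ be a standard Gaussian vector in $\R^n$ and let $x\in\sfe$. We have $\langle x,\xi\rangle=X$ and $\langle e,\xi\rangle=tX+\sqrt{1-t^2}\,X'$, with independent standard normal variables $X,X'$. Since $\mathbb{E}|X|^3=2\,\mathbb{E}|X|$,
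$$
\mathbb{E}\big(|\langle x,\xi\rangle|\,\langle e,\xi\rangle^2\big)
=t^2\,\mathbb{E}|X|^3+(1-t^2)\,\mathbb{E}|X|=G(t)\,\mathbb{E}|X|.
$$
Polar coordinates in $\xi$ show that the left-hand side is the support function of a centered zonoid.

\medskip
\noindent{\bf Claim 2.} {\em If a polynomial $F$ has $AF(1)\ge0$ and $AF(-1)\ge0$, then $A(TF)(1)\ge0$.}

Division by $1-t^2$ gives $AF=(1-t^2)Q+q$, where $Q$ is a polynomial and $q$ is affine. As $q(\pm1)\ge0$, we have $q\ge0$ on $[-1,1]$. Hence, for large $C$,
$$
A(F+CG)=(1-t^2)(Q+C)+q\ge0,\qquad (F+CG)''=F''+2C\ge0\qquad\text{on }[-1,1].
$$
By \eqref{zonal}, $F+CG$ is a support function. Therefore so is its image $TF+cCG$. Evaluate \eqref{zonal} for this image at the point $e$, where $t=1$ and $\dot t=0$. Since $AG(1)=0$, we get $A(TF)(1)\ge0$.

\medskip
The linear map $F\mapsto(AF(1),AF(-1))$ is onto $\R^2$, as $F=1$ and $F=t^3$ show. By Claim 2, applied to $\pm F$, the functional $F\mapsto A(TF)(1)$ vanishes on its kernel. So there are $a,b\in\R$ with
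$$
A(TF)(1)=a\,AF(1)+b\,AF(-1)\quad\text{for every polynomial }F,
$$
and $a,b\ge0$ by Claim 2 again. Take $F=P_k$. By \eqref{legendre}, $AP_k(-1)=(-1)^kAP_k(1)$, and $AP_k(1)=1-P_k'(1)\ne0$ for $k\ne1$. Thus
$$
\lambda_k=a+(-1)^kb\quad\text{for }k\ne1,\qquad\lambda_1=0.
$$
These are the multipliers of the operator \eqref{ab}. Hence $\Phi$ agrees with it on bodies with polynomial support function and, by continuity, on all of $\K^n$. Also $a+b>0$ by (VC). This proves (i).

If all images of $\Phi$ are symmetric about the origin, then $TP_3=(a-b)P_3$ is even. So $a=b$ and $\Phi=aD$. Together with \eqref{RS}, this proves (ii).
\end{proof}

\begin{remark}
The same argument yields the planar classification of \cite[Section 6]{ACS}: for $n=2$, the endomorphisms satisfying (VC) are the operators \eqref{ab} followed by a rotation. Indeed, $\Phi S_e$ is a centered segment because $-\mathrm{Id}\in\SO(2)$. After composing $\Phi$ with a rotation, we may assume that $\Phi S_v=cS_v$ for all $v$. The complexification of $T$ commutes with shifts of the angle $\theta$, so $Te^{ik\theta}=\lambda_ke^{ik\theta}$ for $k\in\mathbb{Z}$.

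Now let $AF=\ddot F+F$, and let $G$ be the $\pi$-periodic solution of $AG=|\sin\theta|$. It is the support function of a centered planar body, hence of a zonoid by \eqref{cauchy}, and so $TG=cG$. If $F$ is a real trigonometric polynomial with $AF(0),AF(\pi)\ge0$, then $A(F+CG)\ge0$ for large $C$, whence $A(TF)(0)\ge0$. As above, $\lambda_k=a+(-1)^kb$ for $k\ne\pm1$, with $a,b\ge0$, while $\lambda_{\pm1}=0$.
\end{remark}

\end{document}
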